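# The image of the developing map for strata and orbit closures of abelian differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Fils and Chen–Faraco determined which relative cohomology classes are periods of an abelian differential in a given component of a stratum, for *some* marking. We determine the periods attained on *each* connected component of the marked stratum, that is, the exact image of the developing map. New obstructions appear for the hyperelliptic components and for two further infinite families of strata. We also prove a theorem of this type for every $\mathrm{GL}_2^+(\mathbb R)$-orbit closure.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, let $Z=\{z_1,\dots,z_k\}\subset S$, and let $\kappa=(n_1,\dots,n_k)$ be a partition of $2g-2$. Let $\widetilde{\mathcal H}(\kappa)$ be the space of marked translation surfaces with a zero of order $n_j$ at $z_j$. The period map
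$$\mathrm{Per}\colon\widetilde{\mathcal H}(\kappa)\to H^1(S,Z;\mathbb C)$$
is a local homeomorphism.

A class $\chi$ is *positive* if $\mathrm{vol}(\chi)=\langle\Re\chi,\Im\chi\rangle>0$. It is a *lattice class* if moreover $\Lambda=\chi(H_1(S;\mathbb Z))$ is a lattice. In that case put
$$d=\mathrm{vol}(\chi)/\mathrm{Area}(\mathbb C/\Lambda),\qquad \tau(z_j)=\chi(\text{a path from }z_1\text{ to }z_j)\in\mathbb C/\Lambda .$$
A surface with periods $\chi$ is a degree $d$ cover of $\mathbb C/\Lambda$ sending $z_j$ to $\tau(z_j)$. This cover is *primitive*, meaning surjective on $H_1$. We call the fibres of $\tau$ in $Z$ *clusters*. A cluster is even or odd according to the sum of its $n_j$.

### Known results

Haupt [Ha] characterised absolute periods, and Kapovich [Ka] reproved this using homogeneous dynamics. Bainbridge–Johnson–Judge–Park [BJJP] and Le Fils [LF1] prescribed the stratum.

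The best result I know answers a question of Filip [Fi, Question 3.1.15]. It is due to Le Fils [LF2, Theorem 1.1] and, independently, Chen–Faraco [CF]. Up to labelling the zeros, a positive class is realised in a given component $\mathcal C$ of the stratum, for some marking, if and only if it is not a lattice class or satisfies $\sum_{\tau(z_j)=t}(n_j+1)\le d$ for all $t$.

The preimage of $\mathcal C$ in $\widetilde{\mathcal H}(\kappa)$ is disconnected (see [CS]). The developing map of $\mathcal C$ is the restriction of $\mathrm{Per}$ to one component $\widetilde{\mathcal C}$. So that theorem computes the union of the sets $\mathrm{Per}(\widetilde{\mathcal C})$. We compute each of them.

### New results

A component $\widetilde{\mathcal C}$ carries two locally constant structures.

*The quadratic form.* Put $V=H^1(S,Z;\mathbb Z)\cong H_1(S\setminus Z;\mathbb Z)$. There is a quadratic refinement $q$ of the intersection form on $V/2V$ whose value on a simple closed curve is its winding number plus one [Jo]. Let $\rho_j\in V$ send a relative cycle to the coefficient of $z_j$ in its boundary. It is dual to a small loop around $z_j$, so $q(\rho_j)\equiv n_j$.

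Given a lattice class, choose a positive basis $\lambda_1,\lambda_2$ of $\Lambda$ and lifts $u_j\in\mathbb C$ of $\tau(z_j)$ that are constant on clusters. Then
$$\chi=\lambda_1x+\lambda_2y+\sum u_j\rho_j,\qquad x,y\in V,\quad\langle x,y\rangle=d.\tag{1}$$
Call $\chi$ *alternating* if all clusters are even and $q(x)\equiv q(y)\equiv d\pmod 2$. This does not depend on the choices.

*Weierstrass points.* Suppose $\mathcal C$ is a hyperelliptic component. Take a point of $\widetilde{\mathcal C}$, with involution $\iota$, and let $W$ be the set of fixed points outside $Z$. For $w\in W$ and a path $\delta$ from $z_1$ to $w$, the class $\sigma_w=\delta-\iota\delta\in H_1(S,Z)$ is well defined modulo $2H_1(S)$. The collection of these cosets depends only on $\widetilde{\mathcal C}$. Put $\tau(w)=\frac12\chi(\sigma_w)\in\mathbb C/\Lambda$. If $\mathcal C$ is not hyperelliptic, put $W=\emptyset$.

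**Theorem A.** *The set $\mathrm{Per}(\widetilde{\mathcal C})$ consists of all positive non-lattice classes, together with the lattice classes satisfying the following conditions.*

1. *For every $t\in\mathbb C/\Lambda$,*
$$\sum_{\tau(z_j)=t}(n_j+1)+\#\{w\in W:\tau(w)=t\}\le d .$$
2. *If $\mathcal C$ is not hyperelliptic, $\kappa=(2,\dots,2)$ and $d=3$, then $\chi$ is alternating if and only if $\mathrm{Arf}(q)\equiv g\pmod2$.*
3. *If $\mathcal C$ is not hyperelliptic, $\kappa=(2,1,\dots,1)$ and $d=4$, then $\chi$ is not alternating.*

Each new obstruction does occur (Remark 6.1).

Now let $\mathcal M$ be any orbit closure, regarded as a properly immersed affine invariant manifold [EMM] with labelled zeros. Let $\widetilde{\mathcal M}$ be a component of its lift to $\widetilde{\mathcal H}(\kappa)$. Then $\mathrm{Per}$ is a local homeomorphism from $\widetilde{\mathcal M}$ to $T\otimes\mathbb C$, for a subspace $T\subset H^1(S,Z;\mathbb R)$.

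Let $p$ be the projection to absolute cohomology. The space $p(T)$ is symplectic [AEM], and half its dimension is the *rank*. Let $K$ be the field of definition of $T$ and $\Gamma\subset\mathrm{GL}(T)$ the monodromy group. Write $T^+$ for the set of positive classes in $T\otimes\mathbb C$.

**Theorem B.** *If $K\ne\mathbb Q$, then $\mathrm{Per}(\widetilde{\mathcal M})=T^+$. If $K=\mathbb Q$, there are finitely many proper subspaces $T_i\subset T$, with each $p(T_i)$ a symplectic plane, such that*
$$\mathrm{Per}(\widetilde{\mathcal M})=T^+\setminus\bigcup_i\Gamma\cdot T_i^+ .$$
*Each $p(T_i)$ is rational, or else the rank is two and $p(T_i)$ is defined over a real quadratic field and is orthogonal to its Galois conjugate.*

In particular, outside rank two, only lattice classes of bounded degree can be missed. I know of no earlier result of this kind for general orbit closures. Theorem B does not list the $T_i$; for strata, Theorem A does.

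As in [Ka, LF2], we use throughout that the image is open and invariant under $\Gamma$ and $\mathrm{GL}_2^+(\mathbb R)$.

## 2. Orbit closures

Put $H=p(T)$ and $R=T\cap\ker p$. Let $G$ be the group of automorphisms of $T$ that preserve the intersection form and fix $R$ pointwise. Thus $G\cong\mathrm{Sp}(H)\ltimes U$ with $U=\mathrm{Hom}(H,R)$. Let $\Gamma_H$ be the image of $\Gamma$ in $\mathrm{Sp}(H)$. We use the following published facts.

**(F1)** [W1, Theorem 1.5 and §4]. The trace field of $\Gamma_H$ is $K$, and the Galois conjugates of $H$ are in direct sum. Also, $\mathcal M$ contains a closed Teichmüller geodesic. Its monodromy on $H^1(S)$ has a simple, strictly dominant eigenvalue $\lambda>1$, and the eigenvectors for $\lambda^{\pm1}$ lie in $H$.

**(F2)** [EFW, §4]. $\Gamma$ is Zariski dense in $G$.

**(F3)** [W2, Theorem 5.1 and §8]. Some surface in $\mathcal M$ is horizontally periodic, with core curves $\gamma_i$ and dual classes $\gamma_i^*$, and satisfies
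$$\mathrm{Tw}:=T\cap\mathrm{span}(\gamma_i^*)=\{v\in T:v(\gamma_i)=0\text{ for all }i\}.$$
Call cylinders equivalent if their cores are proportional as functionals on $T$. For each equivalence class $I$ we have $\sum_{i\in I}\eta_i\gamma_i^*\in T$, where the $\eta_i$ are the heights.

**(F4)** (Auslander; [Ra, Theorem 8.24]). Suppose a closed subgroup of a Lie group has solvable identity component. Then so does the closure of its image modulo any closed connected solvable normal subgroup.

**(F5)** [SV, Theorem 1.2]. A Zariski dense group of integral symplectic matrices has finite index if it contains three transvections with the following properties. Their directions span a non-isotropic three-dimensional space $Y$, and the group they generate on $Y$ contains a nontrivial element of the unipotent radical of $\mathrm{Sp}(Y)$.

**Proposition 2.1.** *If $K=\mathbb Q$, then $\Gamma$ has finite index in $G(\mathbb Z)$. If $K\neq\mathbb Q$, then the closure $\overline\Gamma$ contains $U$, and it equals $G$ when the rank is at least two.*

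*Proof.* **Step 1: if $\Gamma_H$ is not discrete, then $\overline\Gamma=G$.** By (F2), the Lie algebra of $\overline{\Gamma_H}$ is a nonzero ideal, so $\Gamma_H$ is dense. By (F4), the Lie algebra of $\overline\Gamma$ is not solvable. It is an ideal by (F2). Hence it surjects onto $\mathfrak{sp}(H)$ and, taking brackets, contains the Lie algebra of $U$.

**Step 2: twists.** Let $c_i$ be the circumferences in (F3). Put $\sigma_t=\sum t_ic_i\gamma_i^*$ and $E=\{t:\sigma_t\in T\}$. Twisting the cylinders maps $E$ onto a component of the intersection of $\mathcal M$ with the compact torus of all twists. This component is compact by properness. So $E$ is a rational subspace, and a finite index subgroup $E_0$ of its integer points gives loops in $\mathcal M$. Their monodromy is
$$v\mapsto v+\sum t_i\,v(\gamma_i)\gamma_i^* .$$

On an equivalence class $I$ we have $v(\gamma_i)=c_i\ell_I(v)$ for a functional $\ell_I$. By (F3) and rationality, $E_0$ contains a vector $t$ that is positive on $I$ and zero elsewhere. Its monodromy is $v\mapsto v+\ell_I(v)\sigma_t$, and $\langle\sigma_t,\cdot\rangle$ is a nonzero multiple of $\ell_I$. So it acts on $H$ as a nontrivial transvection.

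**Step 3: rank one.** There is one equivalence class, and $R$ is a hyperplane in $\mathrm{Tw}$. By Step 1 we may assume that $\Gamma_H$ is discrete. Then the lattice $\{\sigma_t:t\in E_0\}$ projects discretely to $\mathrm{Tw}/R$, so it meets $R$ in a lattice. Since $H$ is irreducible, $\Gamma\cap U$ spans $U$.

The identity $\gamma+\gamma^{-1}=\mathrm{tr}\,\gamma$ shows that $\Gamma\cap U$ is stable under multiplication by traces. So it is dense in $U$ if $K\ne\mathbb Q$. If $K=\mathbb Q$, it has finite index in $U(\mathbb Z)$. In that case $\mathcal M$ contains a square-tiled surface, whose Veech group shows that $\Gamma_H$ is arithmetic.

**Step 4: rank at least two.** Since $p(\mathrm{Tw})$ is isotropic, (F3) gives at least two equivalence classes. Hence $\Gamma_H$ contains transvections
$$t_j(v)=v+a_j\langle u_j,v\rangle u_j\qquad(j=1,2),$$
with $a_j,u_j$ defined over $K$, and with $u_1,u_2$ independent and orthogonal. (The use of such a pair together with (F5) follows [BDN].)

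By (F2), the element in (F1) has a conjugate $\gamma$ whose two extreme eigenvectors pair nontrivially with both $u_j$. Put $u_3=\gamma^nu_1$ and $t_3=\gamma^nt_1\gamma^{-n}$. For large $n$ we have $|\langle u_j,u_3\rangle|\asymp\lambda^n$ for $j=1,2$.

Put $s=a_1\langle u_1,u_3\rangle\in K$. By (F1), the image of $s$ under any other embedding of $K$ is $o(\lambda^n)$. So we can fix $n$ so large that $s^2\notin\mathbb Q$ if $K\neq\mathbb Q$.

Rescale $u_2$ so that $e=u_2-u_1$ spans the radical of $Y=\mathrm{span}(u_1,u_2,u_3)$. The group $\Delta=\langle t_1,t_2,t_3\rangle$ lies in the pointwise stabiliser of $Y^\perp$. This stabiliser is $\mathrm{SL}(Y/e)\ltimes N$, where $N$ is a three-dimensional Heisenberg group and $N/Z(N)=\mathrm{Hom}(Y/e,\mathbb Re)$.

If $a_1/a_2\notin\mathbb Q$, the image of $\Delta$ in $\mathrm{SL}(Y/e)$ is dense. By (F4), $\Delta$ is not discrete, and Step 1 applies.

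Otherwise choose nonzero integers with $m_1a_1+m_2a_2=0$. Then $t_1^{m_1}t_2^{m_2}$ acts on $Y$ by $v\mapsto v+m_2a_2\langle u_1,v\rangle e$. It is therefore a noncentral element of $N$.

Suppose $K\ne\mathbb Q$. The image of $\Delta\cap N$ in $N/Z(N)$ is nonzero and invariant under the irreducible group $\langle t_1,t_3\rangle$. So it spans, and it is stable under multiplication by the irrational trace $2-s^2$ of $t_1t_3$ on $Y/e$. Hence it is dense. Commutators then give arbitrarily small nontrivial elements of $\Delta\cap Z(N)$, and Step 1 applies.

Suppose $K=\mathbb Q$. By (F5), $\Gamma_H$ is arithmetic. The span of $\Gamma\cap U$ is a submodule $\mathrm{Hom}(H,R')$. Modulo this submodule, $\Gamma$ is the graph of a cocycle on $\Gamma_H$. A lattice in $\mathrm{Sp}_{2r}(\mathbb R)$, $r\ge2$, has no first cohomology with coefficients in a finite-dimensional real representation [Ma, Chapter IX]. So this graph lies in a conjugate of $\mathrm{Sp}(H)$, and (F2) forces $R'=R$. ∎

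*Proof of Theorem B.* The quotient $T^+/\mathrm{GL}_2^+(\mathbb R)$ is the space of symplectic planes in $T$, on which $G$ acts transitively. In rank one, $U$ already does. The missed planes form a proper closed $\Gamma$-invariant set. If $K\ne\mathbb Q$, this set is empty by Proposition 2.1.

Let $K=\mathbb Q$, so that $\Gamma$ is a lattice in $G$. Write $T=P\oplus P'\oplus R$ orthogonally, with $P$ a symplectic plane. The stabiliser of $P$ is
$$L=L_0\ltimes\mathrm{Hom}(P',R),\qquad L_0=\mathrm{Sp}(P)\times\mathrm{Sp}(P').$$
The set $F=\{\Gamma h:hP\text{ is missed}\}\subset\Gamma\backslash G$ is closed and $L$-invariant.

The group $L_0$ is connected and semisimple without compact factors, and its centraliser in $G$ is finite. For such a group, every closed invariant subset of $\Gamma\backslash G$ is a finite union of orbit closures, each homogeneous of finite volume [BQ, §1.3]. (For connected groups this goes back to Ratner and Mozes–Shah.) So we can write, irredundantly, $F=\bigcup\Gamma h_iJ_i$ with $J_i\supset L_0$ connected. Consider a point lying in the $i$-th set only. Its small $L$-translates stay in that set, so $J_i\supset L$.

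As an $L_0$-module, $\mathfrak g/\mathfrak l=(P\otimes P')\oplus\mathrm{Hom}(P,R)$. If $P'\neq0$, the first summand is irreducible and, together with $\mathfrak l$, generates $\mathfrak g$. Since $J_i\ne G$, its Lie algebra is $\mathfrak l\oplus\mathrm{Hom}(P,R_i)$ for some $R_i\subset R$. Therefore $h_iJ_iP$ is the set of symplectic planes in $T_i=h_i(P\oplus R_i)$. This proves the formula.

The group $h_iJ_ih_i^{-1}$ is generated by unipotents and meets $\Gamma$ in a lattice. By Borel density, its image $\mathrm{Sp}(pT_i)\times\mathrm{Sp}((pT_i)^\perp)$ is defined over $\mathbb Q$. So every Galois conjugate of $pT_i$ is an invariant plane of this group. The only such planes are $pT_i$ and, in rank two, $(pT_i)^\perp$. ∎

## 3. Torus covers with prescribed sign and spin

A partition of $d$ is *even* if permutations of that cycle type are even. A cover is *alternating* if its monodromy group lies in $A_d$. By [KZ], a stratum with $g\ge3$ has a unique non-hyperelliptic component if some $n_j$ is odd. Otherwise its non-hyperelliptic components are distinguished by $\mathrm{Arf}(q)$, and in genus three "non-hyperelliptic" means $\mathrm{Arf}(q)=1$.

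**Proposition 3.1.** *Let $\mathcal C$ be non-hyperelliptic. Let $\mu_1,\dots,\mu_l$ be nontrivial partitions of $d$ whose parts greater than one are, altogether, the numbers $n_j+1$. Then $\mathcal C$ contains a primitive torus cover with this branch data. If all $\mu_i$ are even, both alternating and non-alternating ones occur, with exactly two exceptions:*

- *if $d=3$, such a cover is alternating if and only if $\mathrm{Arf}(q)\equiv g$;*
- *if $d=4$ and exactly one $\mu_i$ is $(3,1)$, no such cover is alternating.*

We use two observations.

**(Cut)** Suppose a quadratic form vanishes on some disjoint simple closed curves. Then its Arf invariant is the sum of the Arf invariants of the complementary pieces, capped with discs. Indeed, if the curves span $I$, the homology of the capped pieces is $I^\perp/I$.

**(Hyp)** Suppose a primitive cover of $\mathbb C/\mathbb Z[i]$ is branched over $\pm i/4$ and lies in $\mathcal H^{\rm hyp}(g-1,g-1)$. Then the preimage of the horizontal circles at heights $0$ and $1/2$ has at least $g+1$ components. Indeed, $\iota$ covers $z\mapsto-z$, so its $2g+2$ fixed points lie on these components, at most two on each.

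### Words

The following concatenation method is in the spirit of [Je, LF2].

A *word* is a permutation $w=w(1)\cdots w(n)$, with at most one position $i_0$ underlined. Put $m=n+1$ and $w(m)=m$, and read indices modulo $m$. Let $a=(1\,2\cdots m)$. With no underline, put $b=w$. With an underline, add a letter $*$ fixed by $a$, and put $b(i_0)=*$, $b(*)=w(i_0)$, and $b=w$ elsewhere.

Let $X_w$ be the square-tiled surface in which $a$ and $b$ give the right and upper neighbours. *Edge $i$* is the top of square $i$, running from vertex $i-1$ to vertex $i$. The *type* of $w$ is the cycle type of $c_w=a^{-1}b^{-1}ab$, composed from right to left. It is the branch datum of $X_w$.

Let $\varepsilon(w)\in\mathbb F_2$ be the parity of $b$. When all parts of the type are odd, let $\alpha(w)$ be the Arf invariant of $X_w$.

Let $h$ be the core of the long horizontal cylinder, and $h'$ that of the square $*$ if present. Let $\gamma_i$ run straight from the bottom of square $w(i)$ to edge $i$ inside the $m\times1$ rectangle, closing up through $*$ if $i=i_0$. These curves span $H_1(X_w;\mathbb F_2)$ and have winding number zero. Also, $\gamma_i$ meets $\gamma_j$ exactly when $(i,j)$ is an inversion. With
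$$Q_w(t)=\sum_{i<j,\ w(i)>w(j)}t_it_j,$$
we get
$$q\Big(sh+s'h'+\sum_{i\le m} t_i\gamma_i\Big)=Q_w+\sum t_i+s\Big(1+\sum t_i\Big)+s'(1+t_{i_0}).$$
The Arf invariant is the majority value of $q$. Summing $(-1)^q$ over $s,s',t_m$ gives
$$\alpha(w)=1+\big(\text{majority value of }Q_w,\text{ with }t_{i_0}=1\text{ if underlined}\big).\tag{2}$$

Call $w$ *good* if it is underlined, or some $|w(i)-i|$ equals $1$, or $m$ is odd and some $|w(i)-i|$ equals $2$. The periods of $h,h',\gamma_m$ and $\gamma_i-\gamma_m$ show that $X_w$ is then primitive.

In a hyperelliptic component, $\iota$ preserves every cylinder [Li]. So it takes the saddle connection through edge $i$ to the one through the bottom of square $w(i)$, reversing cyclic order. This gives a test.

**(Test)** If edges $i<j<j'$ lie on distinct saddle connections and $w(i)<w(j)<w(j')$, then $X_w$ is not in a hyperelliptic component.

For a word $\beta$ without underline, let $w\oplus\beta$ be $w$ followed by $\beta$ shifted by $n$. Directly from the definitions, $c_{w\oplus\beta}=\tilde c_\beta c_w$, where $\tilde c_\beta$ is $c_\beta$ shifted by $n$. So the cycle of $c_w$ through $n$ merges with the cycle of $c_\beta$ through $0$, and all other cycles persist. Both $\varepsilon$ and $Q$ add.

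If $c_w$ and $c_\beta$ are both nontrivial, each block contains a whole saddle connection. Apply (Test) to these two and the last edge: *the concatenation is not in a hyperelliptic component.*

For words of even length $n$ we use four moves.

| Move | $\beta$ | Effect on the type | Change in $\varepsilon$ |
|---|---|---|---|
| A | $12$ | add parts $1,1$ | 0 |
| B | $21$ | increase a part by $2$ | 1 |
| C | $1432$ | add parts $2,2$ | 1 |
| D | $1342$ | add parts $3,1$ | 0 |

By (2), moves A, B and D preserve $\alpha$. Moves B, C and D produce good words. Move A only widens a vertical cylinder, so it preserves goodness and the component.

Move B can be applied to *any* part. Indeed, every cycle of $c_w$ contains some $i-1$ with $i\ne i_0$, because $c_w(i_0)=i_0-1$ and $c_w(*)\ne*$. Replacing $b$ by $a^{-w(i)}ba^i$ gives a word in which that cycle contains $n$. This only shears the long cylinder and relabels squares, and it preserves $\varepsilon$ because $a$ is even.

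We start from the following good words. The one of type $(3,3,3)$ is adapted from [Je].

| $w$ | $c_w$ | type | $\varepsilon$ | $\alpha$ |
|---|---|---|---|---|
| $21$ | $(012)$ | $3$ | 1 | 1 |
| $\underline12$ | $(0{*}1)$ | $3,1$ | 1 | 1 |
| $2413$ | $(02413)$ | $5$ | 1 | 1 |
| $\underline2314$ | $(023{*}1)$ | $5,1$ | 1 | 1 |
| $421\underline3$ | $(02{*})(143)$ | $3,3$ | 1 | 1 |
| $4321$ | $(03142)$ | $5$ | 0 | 0 |
| $3\underline214$ | $(0213{*})$ | $5,1$ | 0 | 0 |
| $\underline4321$ | $(031)(2{*}4)$ | $3,3$ | 1 | 0 |
| $543216$ | $(042)(153)$ | $3,3,1$ | 0 | 0 |
| $261543$ | $(0264153)$ | $7$ | 0 | 0 |
| $251\underline436$ | $(025{*}143)$ | $7,1$ | 0 | 0 |
| $27186543$ | $(023)(175)(486)$ | $3,3,3$ | 0 | 0 |
| $\underline21$ | $(01)(2{*})$ | $2,2$ | 0 | |
| $1432$ | $(13)(24)$ | $2,2,1$ | 1 | |
| $\underline2413$ | $(0241)(3{*})$ | $4,2$ | 0 | |
| $251436$ | $(0253)(14)$ | $4,2,1$ | 1 | |
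| $251643$ | $(023)(15)(46)$ | $3,2,2$ | 1 | |
| $25\underline1643$ | $(0{*})(15)(23)(46)$ | $2^4$ | 0 | |
| $64372518$ | $(06)(13)(25)(47)$ | $2^4,1$ | 1 | |

To check the last column, let $e_2$ be the second elementary symmetric polynomial. Its majority value is $1$ in four or five variables, and also in three or four variables with one of them set to $1$.

- In rows 3–5, $Q_w$ restricts to $t_3(t_1+t_2)+t_2t_4$, to $t_3(1+t_2)$, and to $(t_1+t_2)(t_1+t_3)$.
- In rows 6–9, $Q_w$ is an $e_2$.
- In rows 10–12, $Q_w$ is $t_3(t_1+t_2)$ plus, respectively, $e_2(t_2,t_4,t_5,t_6)$, $e_2(t_2,t_4,t_5)$ and $e_2(t_2+t_4,t_5,\dots,t_8)$.

Every nontrivial even partition arises from $(3)$, $(3,1)$, $(2,2)$ or $(2,2,1)$ by moves A, B, C. So it is the type of a word $w$ of even length. Its *genus* is that of $X_w$.

**Lemma 3.2.** *Let $\mu$ be an even partition of genus at least three. Each non-hyperelliptic component of the corresponding stratum contains good words of even length and type $\mu$ with either value of $\varepsilon$. If all parts of $\mu$ are odd, good words of even length and type $\mu$ attain at least three values of $(\varepsilon,\alpha)$.*

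*Proof.* By move A, pairs of parts equal to $1$ can be ignored. Moves B, C and D applied to our words never give a hyperelliptic component.

Suppose $\mu$ has an even part. In genus three there are six types. Five appear in the last five rows, and the opposite $\varepsilon$ comes from applying B or C to $\underline21$ or $1432$. For the sixth type, $(3,2,2,1)$, apply to $\underline21$ either D, or A followed by B. Every type of higher genus follows inductively by B or C.

Suppose all parts are odd. The genus three types are $(5)$, $(5,1)$, $(3,3)$ and $(3,3,1)$. Move B, applied in genus two, gives $(\varepsilon,\alpha)=(0,1)$ for each. The value $(1,1)$ comes from the table, or from D applied to $21$. The table also gives a value with $\alpha=0$ for each.

In genus four, move B gives all values except $(0,0)$ for the types $(7)$, $(7,1)$, $(3,3,3)$, $(5,3)$ and $(5,3,1)$. It gives all values except $(1,0)$ for $(3,3,3,1)$. The missing values are obtained as follows.

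- For the first three types, use the table. Edges $1,2,m$ satisfy (Test).
- For $(5,3)$, apply B to $\underline4321$.
- For $(5,3,1)$, apply D to $4321$.
- For $(3,3,3,1)$, apply D to $\underline4321$.

Move B now gives all four values in every higher genus. ∎

### Proof of Proposition 3.1

**Case 1: some $\mu_i$ is odd.** Every even permutation of $N$ letters is a product of two $N$-cycles [Be]. An odd permutation of $d$ letters is an even permutation of $d-1$ of them times a transposition involving the remaining letter. So it is the product of a $(d-1)$-cycle and a $d$-cycle.

The number of odd $\mu_i$ is even; list them first. We can then choose $a_0,\dots,a_l$ with $a_{i-1}^{-1}a_i$ of type $\mu_i$. Along the odd $\mu_i$ they alternate between $d$-cycles and $(d-1)$-cycles, starting with a $d$-cycle. Afterwards they are all $d$-cycles.

Since $a_0$ and $a_l$ are conjugate, these are the successive horizontal monodromies of a torus cover. Its monodromy group is 2-transitive, so it factors through no nontrivial unbranched cover and is primitive. It could lie in a hyperelliptic component only if $k=l=2$. This is excluded by (Hyp), since $3<g+1$.

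**Case 2: all $\mu_i$ are even, and $\mu_1$ has genus at least three.** For words of even length $a$ is even, so Lemma 3.2 settles $l=1$.

For $l\ge2$, take words $w_i$ of even length and type $\mu_i$, with $w_1$ good. They have the same $a$. Cut each $X_{w_i}$ along the preimage of a horizontal circle and stack the pieces cyclically. The same periods as before show that the result is primitive. Its vertical monodromy has parity $\varepsilon=\sum\varepsilon(w_i)$, which can take either value.

Suppose all zeros have even order. Let $v$ be the preimage of a vertical circle. Then $q(v)$ is its number of components, which is $d+\varepsilon$ modulo 2. The form $q+\langle\cdot,v\rangle$ has Arf invariant $\alpha+d+\varepsilon$. It vanishes on the cutting curves, since they have odd length. By (Cut),
$$\alpha+d=\sum_i\big(\alpha(w_i)+d\big).$$

The type $\mu_1$ supplies three values of $(\varepsilon,\alpha)$, and $\mu_2$ supplies at least two. To see the latter when $\mu_2=(3,1,\dots,1)$, note that $d\ge5$ and use $21$ and $1342$ padded with fixed letters. If $d$ is even, add a sheet $*$ fixed by $a$ and $b$; the formula remains valid. In $\mathbb F_2^2$, the sum of a three-element set and a two-element set is everything.

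If the stratum has a hyperelliptic component, then $\mu_1=\mu_2$ and $g\ge5$. Then (Hyp) excludes that component, since $4<g+1$.

**Case 3: every $\mu_i$ is the type of a 3-cycle or a double transposition.** Here $l=g-1\ge2$. The only possible hyperelliptic component is the even component of $\mathcal H(2,2)$. So it suffices to control the sign and the Arf invariant.

Put the branch points in a disc. A cover is given by $a,b,c_1,\dots,c_l$ with $[a,b]=c:=c_1\cdots c_l$. It is primitive exactly when the normal closure of the $c_i$ in the monodromy group is transitive. If the $c_i$ are 3-cycles and $c$ has only odd cycles, (Cut) gives
$$\mathrm{Arf}(X)=\mathrm{Arf}(X_{a,b})+\alpha_D.\tag{3}$$
Here $X_{a,b}$ is the possibly disconnected square-tiled surface defined by $a,b$, and $\alpha_D$ depends only on the $c_i$. If $c=1$, then $\mathrm{Arf}(X_{a,b})$ is the number of orbits of $\langle a,b\rangle$ modulo 2.

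Note that in $\mathbb Z/3$ or the Klein group, a nonidentity element is a product of any positive number of nonidentity elements.

*Let $d\ge5$.* The products $(123)(345)$, $(123)\cdot(14)(25)$ and $(12)(34)\cdot(23)(45)$ are 5-cycles. So we can arrange that $c$ is a 5-cycle. It then suffices to find primitive $X_{a,b}\in\mathcal H(4)$ of degree $d$, alternating or not, with either Arf invariant.

Lemma 3.2 handles Arf invariant $1$. For Arf invariant $0$, pad $4321$ and $3\underline21$ with fixed letters up to degree $d$. In both, $b$ is even, while $a$ is a $d$-cycle in one and a $(d-1)$-cycle in the other.

*Let $d=4$,* and let $s$ be the number of 3-cycles among the $c_i$.

- If $s\geq2$, arrange $c=1$ and $c_1=(123)^{\pm1}$. For $(a,b)$ take $((12)(34),1)$ or $((12)(34),(13)(24))$, giving the group $A_4$. Or take $((34),1)$ or $((34),(12))$, giving $S_4$. In each case both parities of the number of orbits occur.
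- If $s=0$, arrange $c=1$ and $c_1=(12)(34)$. Take $a=1$, and $b=(123)$ or $(23)$.
- If $s=1$, then $c$ is a 3-cycle, so $c\notin[A_4,A_4]$ and no cover is alternating. The word $\underline12$ gives a primitive non-alternating one.

*Let $d=3$.* The capped piece over the disc is a cyclic triple cover of the sphere. Its genus $g'$ is $l-2$ if $c=1$, and $l-1$ otherwise. The deck group preserves $q$ and fixes no nonzero class modulo 2. Hence
$$(-1)^{\alpha_D}2^{g'}=\sum_v(-1)^{q(v)}\equiv1\pmod 3,$$
so $\alpha_D\equiv g'$.

If $a,b$ are both even, they commute and have one or three orbits, and (3) gives $\mathrm{Arf}(X)\equiv l+1=g$. Otherwise, either they commute and have two orbits, or $X_{a,b}\in\mathcal H(2)$ has Arf invariant $1$. Both cases give $\mathrm{Arf}(X)\equiv g-1$. Both kinds of cover exist with $c=1$, and all are primitive. ∎

## 4. Reduction modulo two

From now on $R$ is the radical of the lattice $V$, and $\Gamma$ is the monodromy group of $\widetilde{\mathcal C}$. Let $G(2)$ be the group of automorphisms of $V$ that preserve the form, fix $R$ pointwise, and are trivial modulo 2. Let $O^\#(q)$ be the group of isometries of $(V/2V,q)$ fixing $R/2R$ pointwise.

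We use Janssen's theorem in the following form ([Ja], Theorem 2.5 and the classification over $\mathbb F_2$; see also [SSV, §4]). Let $B$ be a basis of $V$ on which $q=1$.

- If the graph joining elements of $B$ with pairing $\pm1$ is connected, the transvections along $B$ generate a group containing $G(2)$.
- For a basis of $V/2V$ with $q=1$ whose graph is connected and has an induced subgraph $E_6$, the transvections generate $O^\#(q)$.

The next lemma is essentially known (see [CS] for non-hyperelliptic components with $g\ge5$). We derive it for all genera.

**Lemma 4.1.** *$\Gamma\supset G(2)$. If $\mathcal C$ is not hyperelliptic, $\Gamma$ reduces modulo 2 to $O^\#(q)$. If $\mathcal C$ is hyperelliptic, the map $v\mapsto\{w:v(\sigma_w)\text{ is odd}\}$ identifies $V/2V$ with the even subsets of $W$, paired by the parity of their intersection, and $\Gamma$ reduces to $\mathrm{Sym}(W)$.*

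*Proof.* Take a surface in $\mathcal C$ with one horizontal cylinder, with core $h$. For each horizontal saddle connection, choose a closed geodesic crossing the cylinder once, through that connection. Together with $h$, these curves form a basis of $V$, and each meets $h$ once. They are cores of cylinders, so their transvections lie in $\Gamma$. Hence $\Gamma\supset G(2)$.

If $\mathcal C$ is not hyperelliptic, we can take the surface to be $X_{w\oplus\beta}$, with no underline and both blocks nontrivial. To get it, start from $21$ or $1432$, or from $4321$ or $543216$ for even spin, and apply moves A, B, C, ending with B or C.

Take an inversion $(i,j)$ in the first block and $(i',j')$ in the second, and let $m$ be the last edge. Modulo 2, the classes
$$h,\quad\gamma_m,\quad\gamma_i,\quad\gamma_i+\gamma_j,\quad\gamma_{i'},\quad\gamma_{i'}+\gamma_{j'}$$
have intersection graph $E_6$. In particular they are independent, so the five edges lie on distinct saddle connections. Replacing $\gamma_j,\gamma_{j'}$ in the basis by these sums does not change the group generated. Janssen's theorem applies, and $\Gamma$ preserves $q$.

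If $\mathcal C$ is hyperelliptic, take a rectangle whose top and bottom intervals are glued in reverse order. Intersections of $\iota$-invariant curves away from $W$ come in pairs. So a core curve maps to the two points of $W$ on it, and the pairing is as claimed. Our basis maps to the pairs $\{w_0,w\}$, where $w_0$ is the centre of the rectangle. These form a basis of the even subsets, and their transvections are the transpositions $(w_0\,w)$. ∎

Call $(x,y)$ a *primitive pair* if its image in $V/R$ extends to a basis. The pair in (1) is primitive.

**Lemma 4.2.** *Two primitive pairs that are congruent modulo 2 and have the same pairing $d>0$ lie in the same $G(2)$-orbit.*

*Proof.* The subgroup $\mathrm{Hom}(V/R,2R)$ changes $x$ and $y$ by arbitrary elements of $2R$, so we may assume $R=0$. We use the standard fact that the level two symplectic group is transitive on the primitive vectors in a class modulo 2. Thus the pairs can be taken to be $(x,y)$ and $(x,y')$.

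Choose $f$ with $\langle x,f\rangle=1$ and put $H'=\{x,f\}^\perp$. Write $y=mx+df+v$ with $v\in H'$, and likewise for $y'$. Primitivity means $\gcd(d,v)=1$. For $u\in H'$, the symplectic map
$$E_u:\quad x\mapsto x,\qquad f\mapsto f+u,\qquad z\mapsto z+\langle u,z\rangle x\quad(z\in H')$$
changes $(m,v)$ to $(m+\langle u,v\rangle,\,v+du)$.

Since $H'$ has rank at least two, $v+NH'$ contains a primitive vector whenever $\gcd(N,v)=1$. So we may choose $f$ such that $v$ is primitive. Then $\gcd(2d,v')=1$, and some $E_{2u}$ makes $v'$ primitive.

Choose $u_0$ with $\langle u_0,v'\rangle=1$. The map $E_{(m-m')u_0}\in G(2)$ makes $m'=m$ and keeps $v'$ primitive. Finally, apply the standard fact in $H'$. ∎

**Corollary 4.3.** *Whether a lattice class (1) lies in $\mathrm{Per}(\widetilde{\mathcal C})$ depends only on $d$, the partition of $Z$ into clusters, and the $\Gamma$-orbit of $(x,y)$ modulo 2.*

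*Proof.* The $\mathrm{GL}_2^+(\mathbb R)$-action changes $\lambda_1,\lambda_2$ freely. The vectors $(u_j)$ giving prescribed clusters form the complement of a locally finite union of complex hyperplanes in a vector space, which is connected. Paths in this set are realised by moving the branch points, as in [LF2, Lemma 2.1]. Now apply Lemmas 4.1 and 4.2. ∎

We also need that labelling the zeros does not disconnect $\mathcal C$. Indeed, $\mathcal C$ contains surfaces obtained by breaking up a single zero [KZ], with local model $\prod(z-t_j)^{n_j}dz$, and the space of small distinct $t_j$ is connected. So every surface in $\mathcal C$ with labelled zeros has a marking in $\widetilde{\mathcal C}$ respecting the labels.

*Proof of Theorem A for lattice classes, $\mathcal C$ not hyperelliptic.* Consider pairs in $V/2V$ that are independent modulo the radical. Their $O^\#(q)$-orbits are classified by $q(x)$, $q(y)$ and $\langle x,y\rangle$. To see this, embed $V/2V$ as $(R/2R)^\perp$ in a nondegenerate quadratic space and apply Witt's theorem.

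If some cluster is odd, changing its lift changes $(q(x),q(y))$ arbitrarily. If all clusters are even, changes of basis of $\Lambda$ permute the three values other than $(d,d)$ transitively. So realisability depends only on $d$, the clusters, and whether $\chi$ is alternating.

For an actual cover and suitable lifts, $x$ and $y$ are dual to the preimages of two closed geodesics generating the homology of the torus. Then $q(x)$ and $q(y)$ count the cycles of the corresponding monodromy permutations. So the class is alternating exactly when the cover is. Condition 1 says that the clusters define partitions of $d$. Proposition 3.1 now gives both necessity and sufficiency. ∎

## 5. Lattice classes in hyperelliptic components

Condition 1 is necessary, because a cover with periods $\chi$ sends $w$ to $\tau(w)$. We prove that it is sufficient.

Colour $w\in W$ by $(x(\sigma_w),y(\sigma_w))\in\mathbb F_2^2$. Then
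$$\tau(w)=\tfrac12\big(u_k-u_1+\lambda_1x(\sigma_w)+\lambda_2y(\sigma_w)\big).$$
Let $b_0$ be the number of points of colour zero, and $b_1,b_2,b_3$ the other counts. In $\mathcal H(2)$, $b_0$ is the invariant used in [HL]. By Lemma 4.1, the counts determine the orbit of $(x,y)$ modulo 2. They satisfy:

- $b_1\equiv b_2\equiv b_3\equiv d\pmod 2$, because $x,y$ are even subsets and $|x\cap y|\equiv d$;
- none of the subsets $x,y,x+y$ is $\emptyset$ or $W$, by primitivity.

By Corollary 4.3, it suffices to construct a primitive cover with the given degree, clusters and counts.

We use Lindsey's description [Li]. Take a planar tree with half-edges, with a positive integer length on each edge and half-edge. Each vertex gives a horizontal cylinder. Its bottom is divided according to the incident edges and half-edges, and its top likewise in reverse order. A half-edge glues its two segments together. An edge glues the top segment of each of its two cylinders to the bottom segment of the other.

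Rotating all cylinders by $\pi$ is an involution. Its quotient is a sphere in which all segment endpoints become one point. So the surface lies in a hyperelliptic component, and $W$ consists of the midpoints of the half-edges and two points on each core.

We use integer twists. On a cylinder of odd circumference, the two points on the core have real parts $0$ and $\frac12$ modulo 1. On a cylinder of even circumference they have the same real part, and the twist lets us choose either value.

### One cluster

Here $b_0$ counts the points of $W$ over the branch point, and $\sum(n_j+1)=|W|-2$. So condition 1 gives
$$d\ge d_0:=|W|-2+b_0.$$
Changing the basis of $\Lambda$, assume $b_1\ge b_2\ge b_3$. Then $b_2>0$.

Take a path with $r=(b_2+b_3)/2$ vertices and edges of length one, and cylinders of height one. Add $b_1$ half-edges of length one and $b_0$ of length two. If $r\ge2$, attach one half-edge of length one to the first vertex. Attach all remaining half-edges to the last vertex.

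The area is $d_0$, which has the parity of $d$. Lengthen one half-edge at the last vertex by $d-d_0$. All cylinders but the last have circumference two, and the last has circumference congruent to $d$ modulo 2. So suitable twists give a degree $d$ cover of $\mathbb C/\mathbb Z[i]$ with the required counts.

It remains to check primitivity. A curve crossing a half-edge has a period with imaginary part one. Also, $4$ is an absolute period:

- if $r\ge2$, use a cylinder of circumference two;
- if $r=1$ and $k=1$, use an unlengthened half-edge, which is a closed loop;
- if $r=1$ and $k=2$, there are at least three unlengthened half-edges. Place two of equal length next to each other. Each joins the two zeros, so together they form a closed loop.

Thus the absolute periods have index dividing four in $\mathbb Z[i]$. If the index exceeded one, one of $x,y,x+y$ for this surface would be $\emptyset$ or $W$. The counts exclude this.

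### Two clusters

Changing $u_2$ by an element of $\Lambda$ translates the colours. Together with changes of basis, this permutes the four counts arbitrarily. So assume $b_0\ge b_1\ge b_2\ge b_3$. All four are congruent to $d$ modulo 2, and $b_2>0$. Condition 1 gives $d\ge g$ and $d\ge b_0$.

Put $r=(b_0+b_1)/2$ and $s=(b_2+b_3)/2$, so that $r+s=g+1$. We use a bipartite tree with $r$ black and $s$ white vertices, no half-edges, total length $d$, and cylinders of height $\frac12$. This gives a degree $d$ cover of $\mathbb C/\mathbb Z[i]$ branched over $0$ and $i/2$. The horizontal saddle connections are closed loops, and a curve crossing two adjacent cylinders has height one. So the cover is primitive if some edge has length one.

The numbers $o$ and $o'$ of black and white cylinders of odd circumference are both congruent to $d$ modulo 2. Twists therefore give the required counts as soon as $o\le b_1$ and $o'\le b_3$.

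Start with an alternating path on $2s$ vertices, with edges of length one.

If $r=s$, all counts equal $r\ge2$ and both inequalities are automatic. Lengthen the last edge by $d-g$.

If $r>s$, attach $r-s$ black leaves to the white end of the path. Give their edges total length $d-2s+1\ge r-s$, with as few odd lengths as possible. Then $o'\le1$, so $o'\le b_3$ by parity. Either $o=2r-d\le b_1$, or $o\le2$. In the latter case $o\le b_1$ by parity, since $b_1>0$. ∎

## 6. Non-lattice classes

A component of a stratum has rank $g$ and $K=\mathbb Q$. So for $g\ge3$, Theorem B shows that every positive non-lattice class $\chi$ is realised. It remains to treat $g=2$.

**The stratum $\mathcal H(1,1)$.** By Theorem B, we may assume that the absolute plane of $\chi$ is orthogonal to its Galois conjugate. It then contains no nonzero rational vector, so $\Lambda$ is dense in $\mathbb C$.

By Lemma 4.1 and the isomorphism $S_6\cong\mathrm{Sp}_4(\mathbb F_2)$, the group $\Gamma$ surjects onto $\mathrm{Sp}_4(\mathbb Z)$. The absolute part of $\chi$ is realised in the stratum [BJJP, LF1], hence in $\widetilde{\mathcal C}$. So $\mathrm{Per}(\widetilde{\mathcal C})$ meets the line $\chi+\mathbb C\rho_2$ in a nonempty open set. Because $\Gamma\supset\mathrm{Hom}(V/R,2R)$, this set is invariant under the dense group of translations $2\Lambda\rho_2$. It is therefore the whole line.

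**The stratum $\mathcal H(2)$.** Here $\mathrm{Arf}(q)=1$ and $O(q)\cong S_5$. By Lemma 4.1, $\Gamma$ is the full stabiliser of $q$ in $\mathrm{Sp}_4(\mathbb Z)$. So it suffices to realise $\chi$ by a marked surface with quadratic form $q$.

There is a symplectic splitting $H_1(S)=L_1\oplus L_2$ on which $\chi$ has volumes $A_1,A_2>0$ [LF1, §4]. Number the summands so that $L_1$ has Arf invariant $1$. Then exactly one class of $L_2/2L_2$ has $q=1$. Put $\Lambda_j=\chi(L_j)$.

Suppose there is a primitive $a\in L_2$ with $q(a)=1$ such that the segment $[0,\chi(a)]$ embeds in $\mathbb C/\Lambda_1$. Slit along it, and glue in the cylinder obtained by cutting $\mathbb C/\Lambda_2$ along $a$. This gives a surface in $\mathcal H(2)$ with periods $\chi$. Its quadratic form equals $1$ on $a$ and on the nonzero classes of $L_1/2L_1$, and has Arf invariant $1$. So it is $q$, and we are done.

Suppose there is no such $a$. Then $\Lambda_1$ and $\Lambda_2$ share infinitely many directions, so they are commensurable up to a real scalar. By Smith normal form, there are bases $e,f$ of $L_2$ and $e_1,f_1$ of $\Lambda_1$ with
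$$\chi(e)=\theta e_1,\qquad\chi(f)=n\theta f_1,$$
for an integer $n\ge1$ and a real $\theta>0$. Since $\Lambda$ is not a lattice, $\theta$ is irrational.

One of $e$, $e+f$, $2e+f$ has $q=1$. Its failure to embed gives $\theta\gcd(2,n)>1$. Therefore
$$n\theta>1\qquad\text{and}\qquad A_2/A_1=n\theta^2>\tfrac12 .$$

Choose $e'\in\{e,e+f\}$ with $q(e')=0$. For $v\in L_1$, the vectors $e'$ and $f+v$ span a unimodular plane of Arf invariant $0$. As $v$ varies, its volume takes every value in $A_2+\theta A_1\mathbb Z$. Since $A_2/(\theta A_1)=n\theta$ is irrational and greater than one, one of these values lies in $(0,A_2/2)$.

This gives a new positive splitting with $A_2$ at least halved. The sum $A_1+A_2$ is fixed, so after finitely many steps $A_2/A_1\le\frac12$, and a suitable $a$ exists. This completes the proof of Theorem A. ∎

**Remark 6.1.** Consider pairs modulo 2 that are independent modulo the radical and have pairing congruent to $d$. The group $G(\mathbb Z)$ acts transitively on them, so each lifts to a primitive pair with pairing $d$. Hence the new obstructions exclude classes that satisfy the inequality of [LF2, CF]:

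- In $\mathcal H^{\rm hyp}(2g-2)$, take $d=2g-1$ and counts $(2,d-2,1,1)$.
- In $\mathcal H^{\rm hyp}(g-1,g-1)$, take one cluster, $d=2g$ and counts $(2,d-2,2,0)$.
- For condition 2, use that $q$ has symplectic planes of both Arf invariants.
- For condition 3, pair up the simple zeros, and adjust $q(x)$ and $q(y)$ by adding a $\rho_j$ with $n_j=1$.

For every other component of every stratum, Theorem A shows that each single marked component attains all the periods allowed by that inequality.
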